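# A Short Proof for Incremental Edge Orientation in Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the edges of an $n$-vertex forest arrive one at a time and must be kept oriented. Bender, Kopelowitz, Kuszmaul, Porat, and Stein showed how to maintain maximum out-degree $3$ so that, with high probability, every insertion flips $O(\log\log n)$ edges and takes time $O(\log n\log\log n)$, and the amortized time is $O(1)$.

We give a short, self-contained proof of this theorem, with the worst-case time improved to $O(\log n)$. Our algorithm takes a single short random walk and finishes it with a breadth-first search. The analysis consists of union bounds and one geometric series. It uses no concentration inequality and no potential function.

## 1 Introduction

Orientations of small out-degree are a standard way to represent a changing sparse graph, with uses that include adjacency queries [4] and maximal matching [13].

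This paper concerns the case of a growing forest. Edges $e_1,\dots,e_{n-1}$, which together form a tree on $n$ vertices, are revealed in order. The algorithm must direct each new edge, and may *flip* old ones, so as to keep every out-degree bounded. Bender et al. [2] proved that out-degree $3$ can be maintained with $O(\log\log n)$ flips per insertion. Our purpose is to give a simpler proof of their theorem. As in their analysis, the edge sequence is fixed before the algorithm tosses any coins.

**A warmup: two ways to find room.** To make room for a new out-edge at a vertex $s$, it suffices to flip a directed path from $s$ to a vertex with spare capacity.

One way to find such a path is to walk randomly along out-edges until the out-degree is at most $1$. In a forest, the endpoint of the walk determines the walk, so the walk lasts $j$ or more moves with probability at most $n2^{-j}$. This folklore argument (see [8]) gives $O(\log n)$ flips.

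Another way is breadth-first search. If the search meets only $m$ saturated vertices, then its path has length $O(\log m)$. On its own, however, the search does nothing to keep $m$ small.

We run the two in succession. A walk of $O(\log\log n)$ moves is random enough to keep $m=O(\log n)$, and the search then adds only $O(\log\log n)$ edges to the path.

**Our results.** The resulting algorithm never lets an out-degree exceed $3$. With high probability in $n$:

- every insertion flips $O(\log\log n)$ edges;
- every insertion takes time $O(\log n)$;
- all of the insertions together take time $O(n)$.

These statements (Theorems 1 and 7) give the main theorem of [2] in full, and save a factor of $\log\log n$ in its worst-case time. The same proof yields the tradeoff in [2] between out-degree and flips (Theorem 8). We do not revisit that paper's application to Cuckoo hashing.

**Related work on edge orientations.** Brodal and Fagerberg [4] introduced dynamic edge orientation and proved amortized bounds. Worst-case bounds with super-constant out-degree followed in [10, 3]. For fully dynamic graphs, recent work has lowered the amortized cost to any fixed iterated logarithm [9, 5, 7], and has shown that it cannot be constant at constant out-degree [6]. Domingues, Nguyen, and Solomon [8] extended the folklore walk to outerplanar graphs. None of these results gives sub-logarithmic worst-case flips online at constant out-degree, and we know of no proof of the theorem of [2] other than the original.

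**Where the ideas come from.** The closest work is the Dancing-Walk Algorithm of [2]. From it we take the truncated non-greedy walk, the rank trees, the Load Balancing and Preset-Children Properties, and the plan of a union bound over possible trees. We prove everything that we use.

Breadth-first insertion is standard in Cuckoo hashing, where Panigrahy [14] obtained $O(\log\log n)$ moves for random inputs. Excluding large bad components by counting trees is familiar from Beck [1]. Our bound on the total length of the walks applies the folklore argument above to an entire execution, in the manner of an encoding argument [12, 11]. What is new is finishing the walk with a search, and the shorter analysis that this permits.

### 1.1 Outline

Section 2 explains where the savings come from. The complete proof is in Appendix A, for the worst-case bounds, and Appendix B, for the amortized bound. Appendix C treats larger out-degrees.

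## 2 Technical Overview

Following [2], call a vertex *dead* if it has out-degree $3$, and *alive* otherwise.

### 2.1 Worst-Case Guarantees Without Restarts

**The cost of restarting.** When a walk in [2] ends at a dead vertex, it is discarded and restarted. The analysis must therefore show that a constant fraction of all possible endpoints are alive. It does so with a Chernoff bound for adaptively chosen probabilities, followed by a union bound over trees and over subsets of their leaves.

**Searching instead.** We continue from the dead endpoint to the nearest alive vertex. No randomness is lost, because in a forest two walks that have separated can never meet again. Each vertex is thus killed with probability at most $2^{-L}$ per insertion, where $L$ is the length of a full walk, however the dead vertices are arranged. An insertion can now be slow only if its search finds a tree of $\Theta(\log n)$ vertices that are *all* dead. The probability of this is bounded by multiplying conditional probabilities and counting trees.

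### 2.2 Amortized Time by Counting Executions

The amortized analysis in [2] combines a charging argument for ranks, a potential function for component sizes, a Chernoff bound for each walk, and Hoeffding's inequality for their sum.

We count executions instead. The coins of insertion $t$ can be recovered from the last vertex of its path, which lies in a predetermined component $T_t$. There are therefore at most $\prod_t|T_t|$ executions, and a geometric series bounds this product by $2^{7n}$. An algorithm with so few executions is very unlikely to toss $8n$ coins. The searches are cheap because few vertices ever die.

## A The Walk-Then-Search Algorithm and Its Worst-Case Guarantees

Fix $n\ge4$ and the edge sequence $e_1,\dots,e_{n-1}$. (A sequence that forms only a forest can be extended to one that forms a tree.) Logarithms are base $2$. *With high probability* means with probability $1-O(n^{-c})$ for any desired constant $c\ge1$, on which the hidden constants may depend. Set
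$$\lambda=\lfloor\log n\rfloor+1,\qquad L=\lceil4\log\lambda\rceil.$$

**Choosing a source.** As in [2], each component has an auxiliary *rank tree*. Its leaves are the vertices of the component and have level $0$, and a parent is one level above its children. Initially each vertex is a rank tree by itself.

When $e_t$ arrives, climb from its two endpoints in lockstep until one of the two current nodes has no parent. Call that node $x$, breaking ties by a fixed rule, and call the other node $y$. If $y$ has no parent either, create one for it. Then make $x$ a child of the parent of $y$. This merges the two rank trees, and every non-leaf node still has at least two children.

The *rank* $r_t$ is the level of $x$. The *source* $s_t$ is the endpoint of $e_t$ below $x$. Let $T_t$ be the set of leaves below $x$, that is, the component of $s_t$ just before the insertion. Note that $r_t$, $s_t$, and $T_t$ depend only on the edge sequence.

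**The Walk-Then-Search Algorithm.** Each vertex stores its out-edges in an array. Insertion $t$ chooses the source and then does the following.

1. **Walk.** Start at $s_t$. While fewer than $L$ moves have been made and the current vertex has out-degree at least $2$, move along one of its first two out-edges, chosen by a fair coin. Let $w_t$ be the vertex reached.
2. **Search.** Run breadth-first search from $w_t$ along out-edges, stopping as soon as an alive vertex is discovered. This vertex is the *destination* $d_t$. If $w_t$ is alive, then $d_t=w_t$.
3. **Flip.** Let $P_t$ be the walk followed by the search path from $w_t$ to $d_t$. Flip the edges of $P_t$, from last to first, and direct $e_t$ out of $s_t$.

A directed walk cannot return along the edge it has just used, so in a forest it is a simple path. Hence a vertex of out-degree $0$ is reachable from $w_t$, and the search succeeds. Hence also $P_t$ is the unique path from $s_t$ to $d_t$. The walk and the search stay inside $T_t$.

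The insertion raises the out-degree of the alive vertex $d_t$ by one and leaves all other out-degrees unchanged. Thus no out-degree ever exceeds $3$, dead vertices stay dead, and each insertion kills at most one vertex.

Let $W_t\le L$ be the number of moves in the walk, and let $D_t$ be the number of dead vertices that the search discovers. Insertion $t$ takes time
$$O(1+r_t+W_t+D_t).\tag{1}$$

**Analyzing the algorithm.** The goal of this section is the following theorem.

**Theorem 1.** *The Walk-Then-Search Algorithm always maintains maximum out-degree at most $3$. With high probability, every insertion flips $O(\log\log n)$ edges and takes time $O(\log n)$.*

It will follow from a bound on the size of the searches.

**Proposition 2.** *For every integer $m\ge1$, the probability that $D_t\ge m$ for some $t$ is at most $n\lambda^{-m}$.*

We begin with two properties of the algorithm.

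**Lemma 3 (Load Balancing Property).** *We have $|T_t|\ge2^{r_t}$, and sets $T_t$ of equal rank are disjoint. Each vertex lies in fewer than $\lambda$ of the sets $T_t$.*

*Proof.* A node of level $r$ has at least $2^r$ leaves below it. Applied to $x$ and to its new parent, this gives $|T_t|\ge2^{r_t}$ and $2^{r_t+1}\le n$. So all ranks lie in $\{0,\dots,\lambda-2\}$. If $v\in T_t$, then the root of $v$'s rank tree has level $r_t$ just before insertion $t$, and a larger level ever after. Thus $v$ lies in at most one set of each rank. ∎

**Lemma 4 (Decoding Property).** *Fix the coins tossed before insertion $t$. Then $d_t$ determines the coins tossed during insertion $t$, and any given vertex is killed by insertion $t$ with probability at most $\lambda^{-4}$.*

*Proof.* The vertex $d_t$ determines the path $P_t$. If the walk makes fewer than $L$ moves, then $w_t$ has out-degree at most $1$, so $d_t=w_t$ and no vertex is killed. In all cases, then, the walk consists of the first $\min(L,|P_t|)$ edges of $P_t$, and these edges reveal the coins. In particular, killing a given vertex requires one specific outcome of $L$ tosses, which has probability $2^{-L}\le\lambda^{-4}$. ∎

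Together, the two properties make it unlikely that all of a given set of vertices die.

**Lemma 5.** *For any fixed set $S$ of vertices, the probability that every vertex of $S$ eventually dies is at most $\lambda^{-3|S|}$.*

*Proof.* If they all die, then there are distinct times $t_v$, for $v\in S$, such that $v\in T_{t_v}$ and insertion $t_v$ kills $v$. By Lemma 3, there are at most $\lambda^{|S|}$ choices for these times. Fix one choice and consider its $|S|$ killings in chronological order. By Lemma 4, each has probability at most $\lambda^{-4}$ conditioned on the earlier ones. A union bound over the choices gives $\lambda^{|S|}\lambda^{-4|S|}$. ∎

*Proof of Proposition 2.* Insertion $t$ can give a vertex $v$ a new out-edge only if $v\in T_t$. That edge must be the first edge on the path from $v$ to the endpoint of $e_t$ other than $s_t$. By Lemma 3, all out-neighbors that $v$ ever has therefore lie in a set $C_v$ of size less than $\lambda$ that depends only on the edge sequence. (This is the Preset-Children Property of [2].)

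Call a rooted tree on $m$ of the vertices a *candidate* if the children of each of its vertices $v$ lie in $C_v$. A candidate is specified by its root and the $2(m-1)$ moves of a depth-first traversal. A move from $v$ either descends to a member of $C_v$ or returns to the parent, so it has at most $\lambda$ options. There are thus at most $n\lambda^{2m}$ candidates.

If $D_t\ge m$, then the first $m$ vertices discovered by that search are all dead, and together with the edges through which they were discovered they form a candidate. By Lemma 5, the probability that some candidate dies entirely is at most $n\lambda^{2m}\lambda^{-3m}=n\lambda^{-m}$. ∎

*Proof of Theorem 1.* The out-degree bound was shown above. Let $m=\lceil(c+1)\log n\rceil$. By Proposition 2, with probability at least $1-n^{-c}$ we have $D_t<m$ for all $t$. Assume that this holds. Since $r_t\le\log n$, the time (1) is $O(\log n)$.

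Suppose that the search path of insertion $t$ has $j\ge1$ edges. Every vertex at directed distance less than $j$ from $w_t$ was discovered before $d_t$, so it is dead and has three out-neighbors. Since the graph is a forest, there are $3^{j-1}$ such vertices at distance $j-1$. Thus $3^{j-1}<m$, and the insertion flips at most $L+1+\log_3m=O(\log\log n)$ edges. ∎

**Remark.** The algorithm of [2] may declare failure, and otherwise meets its worst-case bounds with certainty. To put Theorem 1 in that form, declare failure whenever a search discovers $m$ dead vertices.

## B Bounding the Total Running Time

The same algorithm runs in constant amortized time. We need one deterministic estimate.

**Lemma 6.** $\sum_t\log|T_t|\le7n$.

*Proof.* For $z\ge1$ we have $\log z=2\log\sqrt z\le2\sqrt z$. Since $|T_t|\ge2^{r_t}$, it follows that $\log|T_t|\le2|T_t|\,2^{-r_t/2}$. The sets of any one rank are disjoint, so
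$$\sum_t\log|T_t|\le2n\sum_{r\ge0}2^{-r/2}<7n.\qquad∎$$

**Theorem 7.** *With probability at least $1-2^{-n}-2^{-n/\lambda}$, the Walk-Then-Search Algorithm performs all $n-1$ insertions in total time $O(n)$.*

*Proof.* We sum the terms of (1) over all insertions.

*Ranks.* By Lemmas 3 and 6, $\sum_tr_t\le\sum_t\log|T_t|\le7n$.

*Walks.* By Lemma 4 and induction on $t$, the sequence $(d_1,\dots,d_{n-1})$ determines every coin that the algorithm tosses. Since $d_t\in T_t$, there are at most $\prod_t|T_t|\le2^{7n}$ possible executions. An execution tosses $\sum_tW_t$ coins, so it occurs with probability $2^{-\sum_tW_t}$. Therefore
$$\Pr\Big[\sum_tW_t\ge8n\Big]\le2^{7n}\cdot2^{-8n}=2^{-n}.$$

*Searches.* Let $q=\lceil n/\lambda\rceil$. By Lemma 5, and because $\lambda\ge3$, the probability that at least $q$ vertices die is at most
$$\binom nq\lambda^{-3q}\le\Big(\frac{en}{q\lambda^3}\Big)^q\le\Big(\frac e{\lambda^2}\Big)^q\le2^{-n/\lambda}.$$
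Otherwise fewer than $n/\lambda$ vertices die. By Lemma 3, each is discovered in fewer than $\lambda$ searches, so $\sum_tD_t<n$. ∎

## C Trading Out-Degree for Fewer Flips

Let $k$ be an integer with $2\le k\le\log n$, and assume that a uniform element of $\{1,\dots,k\}$ can be drawn in constant time. (For larger $k$, Lemma 3 shows that directing each $e_t$ out of $s_t$ suffices, with no flips.)

Call a vertex dead if it has out-degree $k+1$, and set $L=\lceil4\log_k\lambda\rceil$. The walk now continues, for up to $L$ moves, while the current vertex has out-degree at least $k$. Each move chooses uniformly among the first $k$ out-edges. The rest of the algorithm is unchanged.

**Theorem 8.** *This algorithm always maintains maximum out-degree at most $k+1$. With high probability, every insertion flips $O(\log_k\log n)$ edges and takes time $O(\log n)$, and the total time is $O(n)$.*

*Proof.* As before, only the alive vertex $d_t$ gains out-degree. The bound (1) holds with a constant independent of $k$, for two reasons. First, every edge that the search scans discovers a new vertex. Second, flipping $P_t$ appends one array entry at $d_t$ and overwrites one entry at each other vertex of the path.

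Lemmas 3 and 6 do not involve the orientation. In Lemma 4, a walk that stops early ends at a vertex of out-degree less than $k$ and kills nothing, while a given full walk has probability $k^{-L}\le\lambda^{-4}$. Lemma 5 and Proposition 2 then follow as written.

In the proof of Theorem 1, dead vertices now have $k+1$ out-neighbors, so the number of flips is at most $L+1+\log_{k+1}m=O(\log_k\log n)$. In the proof of Theorem 7, an execution now has probability $k^{-\sum_tW_t}\le2^{-\sum_tW_t}$, and nothing else changes. ∎
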